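\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ii}{\mathrm{i}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ran}{\operatorname{Ran}}
\def\<{\langle}
\def\>{\rangle}

\title{The sharp light cone for photons in non-relativistic QED}
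\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study an electron coupled, with arbitrary strength, to the quantized electromagnetic field. Below the ionization threshold, we show that the expected number of photons at distance more than $R$ outside the light cone is $\cO(R^{-2s})$, uniformly in time, if the initial photons have a finite spatial moment of order $2s$. Here $s\le 1$ for smooth polarization vectors and $s\le 1/2$ for the usual discontinuous ones. In particular, the exponent in the maximal velocity estimate of Bony, Faupin and Sigal is raised from less than $1/10$ to its optimal value $1/2$. We also show that no non-zero state does better than $R^{-2}$. Finally, for decaying potentials such as the Coulomb potential, we prove that the maximal velocity estimate fails, for every speed, as soon as energies above the threshold are allowed.
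\end{abstract}

\maketitle

\section{Introduction}

A solution of the free Maxwell equations stays inside the light cone of its initial data. For photons coupled to non-relativistic matter this can only be approximately true, because the electron is not confined to a bounded region and the photon density is not a local function of the fields. In this paper we determine how many photons are found outside the cone, and at which energies this number tends to zero. The speed of light and $\hbar$ are set equal to $1$.

We work with the model of \cite{BoFaSi}. The state space is $\cH=\mathrm{L}^2(\R^3)\otimes\cF$, where $\cF$ is the bosonic Fock space over $\fh=\mathrm{L}^2(\R^3;\C^2)$ (our notation for $\cF$ is fixed in Appendix \ref{sA}). The Hamiltonian is
\begin{equation*}
H=\big(p+A(x)\big)^2+H_f+V(x).
\end{equation*}
Here $x$ and $p=-\ii\nabla_x$ are the position and momentum of the electron, $V$ is real and infinitesimally $p^2$-bounded, and $H_f=\d\Gamma(\omega)$ with $\omega(k)=|k|$. The vector potential is
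\begin{equation*}
A(x)=a^*(g_x)+a(g_x),\qquad g_x(k,\lambda)=\rho(k)\,\overline{\ve_\lambda(k)}\,e^{-\ii k\cdot x},\qquad \rho(k)=\frac{\kappa(k)}{\sqrt{2|k|}} .
\end{equation*}
The ultraviolet cut-off $\kappa\in \mathrm{C}_0^\infty(\R^3;\R)$ includes the charge and is not assumed to be small. We write $\psi_t=e^{-\ii tH}\psi$. The ionization threshold is
\begin{equation*}
\Sigma=\lim_{R\to\infty}\inf\big\{\<\varphi,H\varphi\>;\ \varphi\in\D(H),\ \|\varphi\|=1,\ \varphi(x)=0\text{ for }|x|<R\big\}.
\end{equation*}

The photon position is $y=\ii\nabla_k$. Let $\one_R$ denote the spectral projection $\one_{\{|y|\ge R\}}$, and set
\begin{equation*}
N_R=\d\Gamma(\one_R),\qquad \Theta_R=1-\Gamma(1-\one_R),\qquad \|u\|_s=\big\|\big(\d\Gamma(\<y\>^{2s})+1\big)^{\frac12}u\big\| .
\end{equation*}
Thus $N_R$ counts the photons in $\{|y|\ge R\}$, and $\Theta_R\le N_R$ is the projection onto the states with at least one photon there.

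These observables depend on the polarization vectors $\ve_1(k),\ve_2(k)\in\C^3$. We take them orthonormal, orthogonal to $k$ and homogeneous of degree $0$, and we assume throughout one of the following conditions, which also define a number $\sigma$.
\begin{itemize}
\item[(S)] The $\ve_\lambda$ are smooth on $\R^3\setminus\{0\}$. In this case $\sigma:=1$.
\item[(L)] The $\ve_\lambda$ are smooth outside a finite union $Z$ of lines through the origin, and $|\partial^\alpha\ve_\lambda|\lesssim d_Z^{-|\alpha|}$ for $|\alpha|\le2$, where $d_Z(k)=\operatorname{dist}(k,Z)$. In this case $\sigma:=1/2$.
\end{itemize}
The bounds on the coupling functions used in \cite[Section 2]{BoFaSi} correspond to (S). With $\widehat k=k/|k|$, an example is $\ve_1=(1+\widehat k_3^2)^{-1/2}\,\widehat k\times(1,\ii,0)$, $\ve_2=\widehat k\times\overline{\ve_1}$. Real vectors cannot satisfy (S), but the usual real choice, $\ve_1=(k_1^2+k_2^2)^{-1/2}(k_2,-k_1,0)$, $\ve_2=\widehat k\times\ve_1$, satisfies (L).

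Bony, Faupin and Sigal \cite[Theorem 1.1]{BoFaSi} proved that, for $\chi\in\mathrm{C}_0^\infty((-\infty,\Sigma))$, $c>1$ and a smooth step function $0\le F\le1$ supported in $[1,\infty)$,
\begin{equation}\label{BFS}
\big\|\d\Gamma\big(F(|y|/ct)\big)^{\frac12}e^{-\ii tH}\chi(H)u\big\|\lesssim t^{-\gamma}\|u\|_{1/2},\qquad \gamma<\min\Big(\frac12\Big(1-\frac1c\Big),\frac1{10}\Big).
\end{equation}
We are not aware of a later improvement of this bound. Our main result replaces the cone $|y|\le ct$ by the light cone itself.

\begin{theorem}\sl\label{t1}
Let $\chi\in\mathrm{C}_0^\infty((-\infty,\Sigma))$ and $0\le s\le\sigma$. There is $C>0$ such that, for all $t\ge0$, $R\ge1$ and $u\in\D(\d\Gamma(\<y\>^{2s})^{\frac12})$,
\begin{equation*}
\big\|N_{t+R}^{\frac12}\,e^{-\ii tH}\chi(H)u\big\|\le C R^{-s}\|u\|_s .
\end{equation*}
\end{theorem}

Taking $s=1/2$ and $R=(c-1)t$, we obtain \eqref{BFS} with $\gamma=1/2$ for every $c>1$, under either (S) or (L). By density, we also obtain
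\begin{equation}\label{prob}
\lim_{R\to\infty}\ \sup_{t\ge0}\|\Theta_{t+R}\psi_t\|=0\qquad\text{for every }\psi\in\Ran\one_{(-\infty,\Sigma)}(H).
\end{equation}
The next theorem shows that the exponent $s$ cannot be increased, and that no assumption on the initial photons leads to an exponent larger than $1$.

\begin{theorem}\sl\label{t2}
{\rm(i)} Let $\chi\in\mathrm{C}_0^\infty((-\infty,\Sigma))$ with $\chi(H)\neq0$, $c>1$ and $s\ge0$. There is $\delta>0$ such that, for every large $t$, some $u$ with $0<\|u\|_s<\infty$ satisfies
\begin{equation*}
\big\|N_{ct}^{\frac12}e^{-\ii tH}\chi(H)u\big\|\ge\delta\, t^{-s}\|u\|_s .
\end{equation*}

{\rm(ii)} Let $\kappa(0)\ne0$ and $E<\Sigma$. There are $\delta,T,R_0>0$ such that, for all $\psi\in\Ran\one_{(-\infty,E]}(H)$, $t_0\in\R$ and $R\ge R_0$,
\begin{equation*}
\sup_{t_0\le t\le t_0+T}\big\|N_R^{\frac12}\psi_t\big\|\ge\delta R^{-1}\|\psi\| .
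\end{equation*}
In particular, $\limsup_{t\to\infty}t\,\|N_{ct}^{1/2}\psi_t\|\ge\delta\|\psi\|/c$ for every $c>0$.
\end{theorem}

The condition $\kappa(0)\neq0$ says that the electron has non-zero total charge. Under this condition and (S), the optimal exponent for the norm $\|\cdot\|_s$ is therefore $\min(s,1)$, for all $s\ge0$. Under (L) it is $s$ for $s\le1/2$, which covers the initial conditions in \eqref{BFS}. For (L) and $s>1/2$ we only know that it lies between $1/2$ and $\min(s,1)$.

Our last result shows that the restriction on the energy cannot be relaxed either. It applies in particular to the hydrogen atom.

\begin{theorem}\sl\label{t3}
Let $\kappa(0)\ne0$. Assume that, outside some ball, $V$ is $\mathrm{C}^1$ and
\begin{equation}\label{decay}
|V(x)|+|x||\nabla V(x)|\lesssim|x|^{-\mu}
\end{equation}
for some $0<\mu\le1$. Let $\chi\in\mathrm{C}_0^\infty(\R)$ be non-zero at some point of $(\Sigma,\infty)$. Then there is $u$, with $\|u\|_s<\infty$ for all $s$, such that
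\begin{equation*}
\liminf_{t\to\infty}\big\|\Theta_{ct}\,e^{-\ii tH}\chi(H)u\big\|>0\qquad\text{for every }c>0 .
\end{equation*}
\end{theorem}

The photons detected in the proof of Theorem \ref{t3} have momenta of order $1/t$. The theorem reflects the soft photon cloud of a moving charge (see \cite{ChFrPi,Fr}) and the non-local nature of $y$, and should not be read as a statement about superluminal signals.

The proof of \eqref{BFS} uses a propagation observable, whose remainder terms involve the growth of $\d\Gamma(|k|^{-\delta})$ in time. We estimate instead the vector-valued function $k\mapsto a_\lambda(k)\psi_t$. By the pull-through formula, it solves a half-wave equation whose source is the electron current, so that no bound on the number of soft photons is needed. We express the half-wave group through wave propagators and Riesz transforms, which gives the exact cone. The infrared singularity of the source is removed by an integration by parts in time, and the singular lines in (L) are treated by a smoothing estimate in the spirit of Kato \cite{Ka}. The lower bounds come from the same equation: far from the atom, its solution records the displacement of the electron.

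The pull-through formula is a classical tool (see \cite{Fr}). For ground states, its combination with the identity $\ii[H,x]=2(p+A)$, or with the Pauli--Fierz transformation, appears in \cite{BaFrSi,GrLiLo}, and our integration by parts is a time-dependent version of that idea. The effect of the polarization vectors on decay in $y$ is discussed by Lieb and Loss \cite{LiLo}. Time-integrated maximal velocity estimates for massive or infrared cut-off models were obtained in \cite{DeGe,FrGrSc}. For other propagation estimates in massless models see \cite{FaSi1,FaSi2,Ge}, and for one-particle models with relativistic dispersion see \cite{BrFaGr,So}. In the proof of Theorem \ref{t3} we adapt the method of minimal velocity estimates, for which we refer to \cite{HuSiSo}.

Theorem \ref{t1} is proved in Section \ref{s2}, up to some one-photon estimates that are postponed to Section \ref{s3}. Sections \ref{s4} and \ref{s5} contain the proofs of Theorems \ref{t2} and \ref{t3}. Appendix \ref{sA} deals with annihilation operators, and Appendix \ref{sB} with the properties of $H$ that we use.

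\section{Proof of Theorem \ref{t1}}\label{s2}

Let $\ba\psi$ denote the $\cH$-valued function $(k,\lambda)\mapsto a_\lambda(k)\psi$. For $\psi\in\D(N^{1/2})$, where $N$ is the number operator, it belongs to $\fh\otimes\cH$, and by \eqref{dG}
\begin{equation}\label{NR}
\|N_R^{\frac12}\psi\|=\|\one_R\,\ba\psi\|,\qquad \|\psi\|_s^2=\|\<y\>^s\ba\psi\|^2+\|\psi\|^2 .
\end{equation}
On such functions, $y$ and $\omega$ act on the variable $k$, while $H$ acts on the values and commutes with them. We set
\begin{equation*}
K:=H+\omega,\qquad v:=2\big(p+A(x)\big).
\end{equation*}
The operator $v$ is the velocity of the electron. By Lemma \ref{lpull}, for $\psi\in\D(H)$,
\begin{equation}\label{duh}
\ba\psi_t=e^{-\ii tK}\ba\psi+D_t\psi,\qquad D_t\psi:=-\ii\int_0^te^{-\ii(t-r)K}g_x\cdot v\,\psi_r\,\d r .
\end{equation}
We shall deduce from this that the interaction has little effect outside the light cone.

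\begin{theorem}\sl\label{t4}
Let $\chi\in\mathrm{C}_0^\infty((-\infty,\Sigma))$. For all $u\in\D(N^{1/2})$, $t\ge0$ and $R\ge1$, we have $e^{-\ii tH}\chi(H)u\in\D(N^{1/2})$ and
\begin{equation*}
\big\|\one_{t+R}\big(\ba\, e^{-\ii tH}\chi(H)u-e^{-\ii tK}\chi(K)\ba u\big)\big\|\lesssim R^{-\sigma}\|u\| .
\end{equation*}
\end{theorem}

To state the one-photon estimates that we need, define, for $f\in\fh\otimes\cH$,
\begin{equation*}
[f]_s:=\|f\|+\sup_{t\in\R,\ R\ge1}R^s\big\|\one_{|t|+R}\,e^{-\ii t\omega}f\big\| .
\end{equation*}
Being a supremum of continuous seminorms, $[\,\cdot\,]_s$ satisfies Minkowski's integral inequality. Fix $\Lambda$ with $\supp\kappa\subset\{|k|<\Lambda\}$. Let $S^\nu$ be the space of $\mathrm{C}^3$ functions $h:\R^3\setminus\{0\}\to\cH^3$ that vanish for $|k|\ge\Lambda$ and satisfy
\begin{equation*}
|h|_\nu:=\max_{|\alpha|\le3}\ \sup_{k\ne0}|k|^{|\alpha|-\nu}\|\partial^\alpha h(k)\|<\infty .
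\end{equation*}
We write $\bar\ve\cdot h$ for the function $(k,\lambda)\mapsto\overline{\ve_\lambda(k)}\cdot h(k)$. The following proposition is proved in Section~\ref{s3}.

\begin{proposition}\sl\label{p1}
{\rm(a)} For $0\le s\le1$ and $\tau\in\R$, we have $[f]_s\lesssim\|\<y\>^sf\|$ and $[e^{-\ii\tau K}f]_s\lesssim\<\tau\>[f]_s$.

{\rm(b)} For $h\in S^{-1/2}$, we have $[\bar\ve\cdot h]_\sigma\lesssim|h|_{-1/2}$.

{\rm(c)} Let $J(r)\in S^{1/2}$, $r\ge0$, be such that $\partial_k^\alpha J(r,k)$ is continuous in $(r,k)$ for $|\alpha|\le3$. Then, for $t\ge0$ and $R\ge1$,
\begin{equation*}
\Big\|\one_{t+R}\int_0^te^{-\ii(t-r)\omega}\,\bar\ve\cdot J(r)\,\d r\Big\|\lesssim R^{-\sigma}\sup_{r\ge0}|J(r)|_{1/2}.
\end{equation*}
\end{proposition}

For $\chi\in\mathrm{C}_0^\infty(\R)$ we normalize the Fourier transform by $\chi(E)=\int\widehat\chi(\tau)e^{-\ii\tau E}\d\tau$.

\begin{proof}[Proof of Theorem \ref{t1}]
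By Proposition \ref{p1}(a),
\begin{equation}\label{chiK}
[\chi(K)f]_s\lesssim\int|\widehat\chi(\tau)|\<\tau\>\,\d\tau\ [f]_s\lesssim\|\<y\>^sf\|,\qquad0\le s\le1 .
\end{equation}
Hence $\|\one_{t+R}e^{-\ii tK}\chi(K)\ba u\|\lesssim R^{-s}\|u\|_s$. The result follows from \eqref{NR} and Theorem \ref{t4}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
Choose $E<\Sigma$ with $\supp\chi\subset(-\infty,E]$, and let $\Pi=\one_{(-\infty,E]}(H)$. Assume first that $u\in\D(H)$. Integrating \eqref{duh} against $\widehat\chi$ gives
\begin{equation}\label{B}
Bu:=\ba\chi(H)u-\chi(K)\ba u=\int\widehat\chi(\tau)D_\tau u\,\d\tau .
\end{equation}
With $\psi=\chi(H)u$, the vector to be estimated is
\begin{equation}\label{split}
\ba\psi_t-e^{-\ii tK}\chi(K)\ba u=e^{-\ii tK}Bu+D_t\psi .
\end{equation}

We begin with $Bu$. Since $\omega\ge0$, we have $\chi(K)=\Pi\chi(K)$. As $B(1-\Pi)u=-\chi(K)\ba(1-\Pi)u$, it follows that
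\begin{equation*}
Bu=B\Pi u+\Pi B(1-\Pi)u=-\ii\int\widehat\chi(\tau)\int_0^\tau e^{-\ii(\tau-r)K}\,\bar\ve\cdot h_r\,\d r\,\d\tau,
\end{equation*}
where
\begin{equation*}
h_r(k)=\rho(k)\big(e^{-\ii k\cdot x}v\,\Pi+\Pi e^{-\ii k\cdot x}v\,(1-\Pi)\big)e^{-\ii rH}u .
\end{equation*}
Each of the two terms contains a factor $\Pi$, which by Lemma \ref{lloc} absorbs $v$ and the powers of $x$ produced by derivatives in $k$. Thus $|h_r|_{-1/2}\lesssim\|u\|$, and Proposition \ref{p1}(a),(b) yields
\begin{equation}\label{Bbound}
[Bu]_\sigma\lesssim\int|\widehat\chi(\tau)|\<\tau\>^2\d\tau\ \|u\|\lesssim\|u\| .
\end{equation}
In particular $\|\one_{t+R}e^{-\ii tK}Bu\|\lesssim R^{-\sigma}\|u\|$.

We turn to $D_t\psi$. Let $X(r)=e^{\ii rH}x\psi_r\in\cH^3$. By Lemma \ref{lloc}, $\|X(r)\|\lesssim\|u\|$ and $X'(r)=e^{\ii rH}v\psi_r$. Therefore
\begin{equation*}
\ii e^{\ii tH}D_t\psi=\int_0^te^{-\ii(t-r)\omega}\,\bar\ve\cdot\rho\,\Big(X'(r)+e^{\ii rH}(e^{-\ii k\cdot x}-1)v\psi_r\Big)\d r .
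\end{equation*}
Integrating the term with $X'$ by parts, we find
\begin{equation}\label{parts}
\ii e^{\ii tH}D_t\psi=\bar\ve\cdot\rho X(t)-e^{-\ii t\omega}\,\bar\ve\cdot\rho X(0)+\int_0^te^{-\ii(t-r)\omega}\,\bar\ve\cdot J(r)\,\d r,
\end{equation}
with
\begin{equation*}
J(r,k)=\rho(k)\,e^{\ii rH}\big((e^{-\ii k\cdot x}-1)v-\ii|k|x\big)\psi_r .
\end{equation*}
Clearly $|\rho X(r)|_{-1/2}\lesssim\|u\|$. For $|k|\le\Lambda$ and $|\alpha|\le3$ we have $|\partial_k^\alpha(e^{-\ii k\cdot x}-1)|\lesssim|k|^{1-|\alpha|}\<x\>^3$, so Lemma \ref{lloc} gives $|J(r)|_{1/2}\lesssim\|u\|$ uniformly in $r$. We apply Proposition \ref{p1}(b) to the first two terms of \eqref{parts}, using $\one_{t+R}\le\one_R$ for the first, and Proposition \ref{p1}(c) to the third. This gives $\|\one_{t+R}D_t\psi\|\lesssim R^{-\sigma}\|u\|$.

The theorem is thus proved for $u\in\D(H)\cap\D(N^{1/2})$, which is a core for $N^{1/2}$. For fixed $t$, the right hand side of \eqref{split} is a bounded operator applied to $u$, by \eqref{Bbound} and $\|D_t\Pi\|\lesssim t$. Since $\ba$ is closed, the result extends to $\D(N^{1/2})$.
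\end{proof}

\section{One-photon estimates}\label{s3}

In this section we prove Proposition \ref{p1}. Functions of $k$ take their values in a Hilbert space, so that Plancherel's theorem is available. We set $\widehat k_0:=1$.

\begin{lemma}\sl\label{lcone}
For all square integrable $f$, $t\in\R$ and $R>0$,
\begin{equation*}
\big\|\one_{|t|+R}\,e^{-\ii t\omega}f\big\|\le\sum_{j=0}^3\big\|\one_R\,\widehat k_jf\big\| .
\end{equation*}
\end{lemma}

\begin{proof}
We have $e^{-\ii t\omega}=\sum_{j=0}^3M_j\widehat k_j$, where $M_0=\cos(t|k|)$ and $M_j=-\ii k_j\sin(t|k|)/|k|$ for $j\ge1$. Each $M_j$ is bounded by $1$ on $\R^3$ and is an entire function of exponential type $|t|$. By the Paley--Wiener--Schwartz theorem it acts, in the variable $y$, as convolution with a distribution supported in $\{|y|\le|t|\}$. (This is the finite propagation speed of the wave equation.) Hence $\one_{|t|+R}M_j=\one_{|t|+R}M_j\one_R$.
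\end{proof}

\begin{lemma}\sl\label{lsymb}
Let $\nu=\pm1/2$ and $h\in S^\nu$. For all $t\in\R$ and $R>0$,
\begin{equation*}
\big\|\one_{|t|+R}\,e^{-\ii t\omega}h\big\|\lesssim R^{-\nu-\frac32}|h|_\nu .
\end{equation*}
Under {\rm(S)}, the same bound holds with $\bar\ve\cdot h$ in place of $h$ on the left.
\end{lemma}

\begin{proof}
Multiplication by a function that is homogeneous of degree $0$ and smooth away from the origin is bounded on $S^\nu$. By Lemma \ref{lcone}, it is therefore enough to estimate $\|\one_Rh\|$. Let $\zeta\in\mathrm{C}_0^\infty(\R^3)$ be equal to $1$ on the unit ball, and put $h_1=\zeta(Rk)h$, $h_2=h-h_1$. Then $\|h_1\|\lesssim R^{-\nu-3/2}|h|_\nu$, and
\begin{equation*}
\|\one_Rh_2\|\lesssim R^{-3}\sum_{|\alpha|=3}\|\partial^\alpha h_2\|\lesssim R^{-3}\Big(\int_{|k|\ge1/R}|k|^{2\nu-6}\d k\Big)^{\frac12}|h|_\nu\lesssim R^{-\nu-\frac32}|h|_\nu .\qedhere
\end{equation*}
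\end{proof}

The next lemma measures the effect of the singular lines. We write $f^\sharp(\omega):=\sup_{|k|=\omega}\|f(k)\|$.

\begin{lemma}\sl\label{lrough}
Assume {\rm(L)}. Let $f\in\mathrm{L}^2(\R^3;\cH^3)$ be continuous away from the origin. For all $t\in\R$ and $R>0$,
\begin{equation*}
\big\|\one_{|t|+2R}\,e^{-\ii t\omega}\,\bar\ve\cdot f\big\|\lesssim\|\one_Rf\|+\Big(\int_0^\infty\min(\omega^2,R^{-2})f^\sharp(\omega)^2\,\d\omega\Big)^{\frac12}.
\end{equation*}
\end{lemma}

\begin{proof}
By Lemma \ref{lcone}, we have to estimate $\|\one_{2R}mf\|$, where $m$ is a component of $\widehat k_j\overline{\ve_\lambda}$. Since $d_Z(k)\le|k|$, we have $|\partial^\alpha m|\lesssim d_Z^{-|\alpha|}$ for $|\alpha|\le2$. Let $\varphi$ be an even Schwartz function with integral $1$ whose Fourier transform is supported in the unit ball, and let
\begin{equation*}
m_R(k)=\int m(k-\xi/R)\varphi(\xi)\,\d\xi .
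\end{equation*}
The function $m_R$ is bounded uniformly in $R$, and its Fourier transform is supported in $\{|y|\le R\}$. Thus $\|\one_{2R}m_Rf\|\lesssim\|\one_Rf\|$. Next,
\begin{equation*}
|m(k+\xi)+m(k-\xi)-2m(k)|\lesssim\min\big(1,|\xi|^2d_Z(k)^{-2}\big),
\end{equation*}
by Taylor's formula if $|\xi|\le d_Z(k)/2$, and because $m$ is bounded otherwise. As $\varphi$ is even, this gives $|m-m_R|\lesssim(1+Rd_Z)^{-2}$. Finally, in polar coordinates around each line of $Z$,
\begin{equation*}
\int_{|k|=\omega}(1+Rd_Z)^{-4}\,\d S\lesssim\int_0^{\pi/2}\frac{\omega^2\sin\vartheta\,\d\vartheta}{(1+R\omega\sin\vartheta)^4}\lesssim\min(\omega^2,R^{-2}).
\end{equation*}
Hence $\|(m-m_R)f\|$ is bounded by a multiple of the last term in the statement.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p1}]
(a) Since $|\nabla\widehat k_j|\le|k|^{-1}$, Hardy's inequality $\||k|^{-1}f\|\le2\||y|f\|$ shows that $\|\<y\>^s\widehat k_jf\|\lesssim\|\<y\>^sf\|$ for $s=1$. By interpolation this holds for $0\le s\le1$, and the first bound follows from Lemma \ref{lcone}. In the second bound, the unitary factor $e^{-\ii\tau H}$ plays no role. If $R\ge2\<\tau\>$ we use $|t|+R\ge|t+\tau|+R/2$, and otherwise we use $R^s\|f\|\le2\<\tau\>\|f\|$.

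(b) We have $\|h\|\lesssim|h|_{-1/2}$. Under (S), the claim is then Lemma \ref{lsymb}. Under (L), it follows from Lemmas \ref{lsymb} and \ref{lrough}, because $\int_0^\Lambda\min(\omega^2,R^{-2})\omega^{-1}\d\omega\le\Lambda/R$.

(c) We may assume $|J(r)|_{1/2}\le1$. Under (S), we write $t+R=(t-r)+(r+R)$, and Lemma \ref{lsymb} bounds the norm by a multiple of $\int_0^t(r+R)^{-2}\d r\le R^{-1}$.

Assume now (L). Let $R_n=(5/4)^nR$ and $r_n=R_n-R$. For the integers $n\ge0$ such that $r_n\le t$, set
\begin{equation*}
I_n=[r_n,r_{n+1}]\cap[0,t],\qquad W_n=\int_{I_n}e^{\ii(r-r_n)\omega}J(r)\,\d r .
\end{equation*}
The integral in (c) equals $\sum_ne^{-\ii(t-r_n)\omega}\,\bar\ve\cdot W_n$, and $t+R=(t-r_n)+R_n$. By Lemma \ref{lrough}, the norm in (c) is at most a constant times
\begin{equation}\label{sum}
\sum_n\Big(\|\one_{R_n/2}W_n\|+R_n^{-1}\|W_n^\sharp\|_{\mathrm{L}^2(0,\infty)}\Big).
\end{equation}
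On $I_n$ we have $0\le r-r_n\le R_n/4$. Hence Lemma \ref{lsymb} gives
\begin{equation}\label{W1}
\|\one_{R_n/2}W_n\|\lesssim|I_n|R_n^{-2}\lesssim R_n^{-1}.
\end{equation}

To estimate $W_n^\sharp$, let $\mathcal Y$ be the Sobolev space $\mathrm{H}^2(\mathbb S^2;\cH^3)$, a Hilbert space embedded in $\mathrm{L}^\infty(\mathbb S^2;\cH^3)$. Let $j(r,\omega)\in\mathcal Y$ be the function $\vartheta\mapsto\partial_\omega J(r,\omega\vartheta)$ on $\mathbb S^2$. The definition of $S^{1/2}$ gives $\|j(r,\omega)\|_{\mathcal Y}\lesssim\omega^{-1/2}$, and for $0<\omega<\Lambda$,
\begin{equation*}
W_n(\omega\,\cdot)=-\int_\omega^\Lambda\int_{I_n}e^{\ii(r-r_n)\omega}j(r,\omega')\,\d r\,\d\omega' .
\end{equation*}
We take the norm in $\mathcal Y$ under the outer integral and extend that integral to $(0,\Lambda)$. Minkowski's inequality, followed by Plancherel's theorem in the dual variables $r$ and $\omega$, yields
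\begin{equation}\label{W2}
\|W_n^\sharp\|_{\mathrm{L}^2(0,\infty)}\lesssim\int_0^\Lambda\Big(\int_{I_n}\|j(r,\omega')\|_{\mathcal Y}^2\,\d r\Big)^{\frac12}\d\omega'\lesssim R_n^{\frac12}.
\end{equation}
By \eqref{W1} and \eqref{W2}, the sum \eqref{sum} is bounded by a multiple of $\sum_nR_n^{-1/2}\lesssim R^{-1/2}$.
\end{proof}

\section{Lower bounds}\label{s4}

In this section we prove Theorem \ref{t2}. For the first part, we place one photon outside the cone at time $0$. The dense subspace $\cC\subset\cH$ is defined in Appendix \ref{sA}.

\begin{proof}[Proof of Theorem \ref{t2}{\rm(i)}]
Choose $\phi\in\cC$ with $\chi(H)\phi\ne0$, and $h\in\mathrm{C}_0^\infty(\R^3;\C^2)$ with $h(0)\ne0$. Since $\chi(H+|k|)\phi\ne0$ for small $k$, the vector $W=\chi(K)(h\otimes\phi)$ is not zero. By \eqref{chiK}, $[W]_1<\infty$. Given a large $t$, take $b\in\R^3$ with $|b|=(c+2)t$, and put $h_b=e^{-\ii k\cdot b}h$ and $u=a^*(h_b)\phi$. Then
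\begin{equation*}
\ba u=h_b\otimes\phi+a^*(h_b)\ba\phi,
\end{equation*}
where $a^*(h_b)$ acts on the values of $\ba\phi$. The norms $\|u\|$ and $\|\<y\>^na^*(h_b)\ba\phi\|$ are bounded uniformly in $t$, for every $n$. Hence $\|u\|_s\lesssim t^s$. Theorem \ref{t4} and \eqref{chiK}, with $R=(c-1)t$, give
\begin{equation*}
\big\|N_{ct}^{\frac12}e^{-\ii tH}\chi(H)u\big\|=\big\|\one_{ct}\,e^{-\ii k\cdot b}e^{-\ii t\omega}W\big\|+\cO(t^{-\sigma}).
\end{equation*}
The factor $e^{-\ii k\cdot b}$ translates the ball $\{|y|<2t\}$ into $\{|y|\ge ct\}$. So the norm on the right is at least $\|(1-\one_{2t})e^{-\ii t\omega}W\|\ge\|W\|-t^{-1}[W]_1$.
\end{proof}

The other lower bounds are obtained by testing \eqref{duh} against the following functions.

\begin{lemma}\sl\label{ltest}
Let $\kappa(0)\ne0$ and $q\in\R^3$. There is a Schwartz function $f\in\fh$ such that, for $\ell\ge1$, the function $f_\ell(k,\lambda)=\ell^{3/2}f(\ell k,\lambda)$ satisfies $\one_\ell f_\ell=f_\ell$ and
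\begin{equation}\label{test}
\big|\ell\,\<f_\ell,e^{-\ii\tau\omega}g_x\>-q\big|\lesssim\min\Big(1,\frac{1+|x|+|\tau|}{\ell}\Big),\qquad x\in\R^3,\ \tau\in\R .
\end{equation}
\end{lemma}

\begin{proof}
Let $g^\infty(k,\lambda)=\kappa(0)(2|k|)^{-1/2}\overline{\ve_\lambda(k)}$. As $f$ ranges over the functions that, in the variable $y$, are smooth and compactly supported in $\{|y|>1\}$, the vectors $\<f,g^\infty\>$ form a subspace of $\C^3$. If this subspace were proper, there would be $\zeta\in\C^3\setminus\{0\}$ such that the Fourier transform of $\zeta\cdot g^\infty$ is supported in $\{|y|\le1\}$. Then $\zeta\cdot g^\infty$ would be smooth on $\R^3$ and homogeneous of degree $-1/2$, hence zero. This would make $\zeta$ parallel to almost every $k$, which is absurd. We can therefore choose $f$ with $\<f,g^\infty\>=q$. By scaling, $\one_\ell f_\ell=f_\ell$ and
\begin{equation*}
\ell\,\<f_\ell,e^{-\ii\tau\omega}g_x\>=\Big\<f,\frac{\kappa(k/\ell)}{\kappa(0)}\,e^{-\ii(k\cdot x+\tau|k|)/\ell}g^\infty\Big\>.
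\end{equation*}
This implies \eqref{test}, since $\<k\>|f||g^\infty|$ is integrable.
\end{proof}

Pairing \eqref{duh} with $f_\ell$, we obtain, for $\psi\in\D(H)$,
\begin{equation}\label{tested}
e^{\ii tH}a(f_\ell)\psi_t=a(e^{\ii t\omega}f_\ell)\psi-\ii\int_0^te^{\ii rH}\<f_\ell,e^{-\ii(t-r)\omega}g_x\>\cdot v\,\psi_r\,\d r .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t2}{\rm(ii)}]
Let $\Pi=\one_{(-\infty,E]}(H)$. Since $\Ran\Pi$ is invariant under the evolution, we may assume $t_0=0$ and $\|\psi\|=1$. No constant below depends on $\psi$. Let $X_1(t)=e^{\ii tH}x_1\psi_t$.

We first bound a second difference of $X_1$ from below. The function $z(t)=\im\<X_1(0),X_1(t)\>$ satisfies $z(0)=0$, $|z|\le M:=\|x_1\Pi\|^2$ and
\begin{equation*}
z'(t)=\im\<e^{-\ii tH}x_1\psi,v_1\psi_t\> .
\end{equation*}
The relation $[x_1,v_1]=2\ii$ gives $z'(0)=1$. By Lemma \ref{lloc}, $x_1\psi$ is bounded in the form domain of $H$, so that $\|(e^{-\ii tH}-1)x_1\psi\|\lesssim|t|^{1/2}$. Moreover $\|v_1(\psi_t-\psi)\|\lesssim|t|$. Hence there is $\tau\in(0,1]$ such that $z(\tau)\ge\tau/2$. Fix an integer $n\ge2$ with $n\tau/2\ge M+1$, and let
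\begin{equation*}
\Delta=\max_{1\le j<n}\big\|X_1((j+1)\tau)-2X_1(j\tau)+X_1((j-1)\tau)\big\| .
\end{equation*}
Summing the second differences of $z$ twice, we get $M\ge z(n\tau)\ge nz(\tau)-n^2M^{1/2}\Delta$. Thus
\begin{equation}\label{Delta}
\Delta\ge n^{-2}M^{-\frac12}.
\end{equation}

Now take $f$ from Lemma \ref{ltest} with $q=(1,0,0)$, and $\ell=R+1$. By \eqref{test}, \eqref{tested} and Lemma~\ref{lloc},
\begin{equation*}
e^{\pm\ii\tau H}a(f_\ell)\psi_{\pm\tau}=a(e^{\pm\ii\tau\omega}f_\ell)\psi-\ii\ell^{-1}\big(X_1(\pm\tau)-X_1(0)\big)+\cO(\ell^{-2}).
\end{equation*}
We add these two identities. The first terms on the right combine into $2a(\cos(\tau\omega)f_\ell)\psi$. By finite propagation speed, $\cos(\tau\omega)f_\ell$ is supported in $\{|y|\ge R\}$, as is $f_\ell$. Therefore \eqref{aloc} gives
\begin{equation*}
\|X_1(\tau)-2X_1(0)+X_1(-\tau)\|\le4\ell\|f\|\sup_{|t|\le\tau}\|N_R^{\frac12}\psi_t\|+C\ell^{-1}.
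\end{equation*}
Applying this to $\psi_{j\tau}$, $1\le j<n$, and setting $T=n\tau$, we find
\begin{equation*}
\Delta\le4(R+1)\|f\|\sup_{0\le t\le T}\|N_R^{\frac12}\psi_t\|+CR^{-1}.
\end{equation*}
Together with \eqref{Delta}, this proves the claim for large $R$. The last assertion follows by taking $R=c(t_0+T)$ and letting $t_0\to\infty$.
\end{proof}

\section{Energies above the ionization threshold}\label{s5}

In this section we assume \eqref{decay} and prove Theorem \ref{t3}. The main step is to construct, at any energy above $\Sigma$, a state in which the electron keeps a non-zero mean velocity.

Let $H_0$ be the Hamiltonian with $V=0$, let $P_f=\d\Gamma(k)$, and let $P=p+P_f$ be the total momentum. It commutes with $H_0$ and $v$.

\begin{lemma}\sl\label{lfree}
Let $I\subset(\Sigma,\infty)$ be a non-empty open interval. There are a point $(\xi_0,E_0)\in\R^3\times I$ in the joint spectrum of $(P,H_0)$, an open ball $U$ centered at $\xi_0$, a vector $q\in\R^3\setminus\{0\}$ and $\theta>0$ such that
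\begin{equation}\label{mourre}
\<\phi,q\cdot v\,\phi\>\ge\theta\|\phi\|^2-\<\phi,(H_0-E_0)\phi\>,\qquad\phi\in\D(H_0)\cap\Ran\one_U(P).
\end{equation}
\end{lemma}

\begin{proof}
Conjugation by $e^{\ii x\cdot P_f}$, followed by the Fourier transform in $x$, turns $P$ into multiplication by $\xi\in\R^3$. It turns $v$ and $H_0$ into the direct integrals of
\begin{equation*}
v(\xi)=2\big(\xi-P_f+A(0)\big),\qquad H_0(\xi)=\tfrac14v(\xi)^2+H_f,
\end{equation*}
where $H_0(\xi)$ is defined as a closed form on $\D(|P_f|)\cap\D(H_f^{1/2})$. Let $\cE(\xi)$ be the bottom of the spectrum of $H_0(\xi)$. The function $\cE(\xi)-\xi^2$ is a finite infimum of affine functions, so $\cE$ is continuous. Taking expectations in a unit vector, we have
\begin{equation*}
|\xi|\le\tfrac12|\<v(\xi)\>|+|\<P_f\>|+|\<A(0)\>|\lesssim1+\<H_0(\xi)\>,
\end{equation*}
so $\cE(\xi)\to\infty$ as $|\xi|\to\infty$. Also $\inf\cE\le\Sigma$, because $H_0\ge\inf\cE$ and $V$ vanishes at infinity.

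Consequently there is a segment in $\R^3$ on which $\cE$ takes its values in $I$, with different values at the two endpoints. Divide it into $n$ equal parts. Across one of them $\cE$ varies by at least a fixed multiple of $1/n$, while the squared length of each part is $\cO(n^{-2})$. For large $n$ this gives $\xi_0$ and $q$ with $E_0:=\cE(\xi_0)\in I$ and $\cE(\xi_0+q)-q^2>E_0$. Since $\cE$ is continuous, $(\xi_0,E_0)$ lies in the joint spectrum, and there are $\theta>0$ and $U$ such that $\cE(\xi+q)-q^2\ge E_0+\theta$ for $\xi\in U$. Now \eqref{mourre} follows from
\begin{equation*}
H_0(\xi)+q\cdot v(\xi)+q^2=H_0(\xi+q)\ge\cE(\xi+q).\qedhere
\end{equation*}
\end{proof}

\begin{proposition}\sl\label{pball}
Let $I$ and $q$ be as in Lemma \ref{lfree}. There are a compact interval $I'\subset I$ and $\psi\in\Ran\one_{I'}(H)$ such that $\inf_{t\ge0}\<\psi_t,q\cdot v\,\psi_t\>>0$.
\end{proposition}

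\begin{proof}
Let $I'\subset I$ be a compact interval centered at $E_0$, of positive length at most $\theta/4$. Choose a real $\eta\in\mathrm{C}_0^\infty(\R)$ with $|\eta|\le\theta/4$ and $\eta(E)=E-E_0$ on $I'$. Let $G=\gamma(P)$, where $\gamma\in\mathrm{C}_0^\infty(U;[0,1])$ equals $1$ near $\xi_0$. Since $P$ generates translations of $x$, the Fourier representation of $\gamma$ gives
\begin{equation}\label{Gcomm}
\|[G,w(x)]\|\lesssim\|\nabla w\|_\infty
\end{equation}
for bounded Lipschitz functions $w$. For a large parameter $L$ and $t\ge0$, we set
\begin{equation*}
\ell=L+\theta t/4,\qquad z=q\cdot x/\ell .
\end{equation*}
For the moment, $\psi$ is any vector in $\Ran\one_{I'}(H)$ with $\|\psi\|\le1$, so that $\|v\psi_t\|\lesssim1$. Constants do not depend on $\psi$, $L$ or $t$.

Let $h$ be a real smooth function supported in $[1,\infty)$ with $h'\in\mathrm{C}_0^\infty(\R)$, and write $h$ for $h(z)$. By \eqref{decay} and \eqref{comm}, for all $r\in\R$,
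\begin{equation*}
\|(H_0Gh-GhH)\psi_r\|=\|G([H_0,h]-hV)\psi_r\|\lesssim\ell^{-\mu}.
\end{equation*}
Duhamel's formula, at fixed $\ell$, gives $\|(e^{-\ii\tau H_0}Gh-Ghe^{-\ii\tau H})\psi_t\|\lesssim|\tau|\ell^{-\mu}$, which we integrate against $\widehat\eta$. Since $(H-E_0)\psi_t=\eta(H)\psi_t$, we obtain
\begin{equation*}
(H_0-E_0)Gh\psi_t=Gh\,\eta(H)\psi_t+\cO(\ell^{-\mu})=\eta(H_0)Gh\psi_t+\cO(\ell^{-\mu}).
\end{equation*}
Hence \eqref{mourre} implies
\begin{equation}\label{pos}
\<Gh\psi_t,q\cdot v\,Gh\psi_t\>\ge\tfrac34\theta\|Gh\psi_t\|^2-C\ell^{-\mu}.
\end{equation}

Next, let $F$ be smooth and non-decreasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, and such that $b=(2FF')^{1/2}$ is smooth. We write $F,F',b$ for these functions evaluated at $z$. We have $VF=V_\ell F$, where $V_\ell=VF(2z)$ satisfies $\|\nabla V_\ell\|_\infty\lesssim\ell^{-1-\mu}$. With $\widetilde z=\min(|z|,2)$, formula \eqref{comm} gives
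\begin{equation*}
\partial_t(F\psi_t)=-\ii(H_0+V_\ell)F\psi_t+\ell^{-1}F'\big(q\cdot v-\tfrac14\theta\widetilde z\big)\psi_t+\cO(\ell^{-2}).
\end{equation*}
The operator $G^2$ commutes with $H_0$, and $[V_\ell,G^2]=\cO(\ell^{-1-\mu})$ by \eqref{Gcomm}. Therefore
\begin{align*}
\partial_t\|GF\psi_t\|^2&=2\ell^{-1}\re\big\<\psi_t,FG^2F'\big(q\cdot v-\tfrac14\theta\widetilde z\big)\psi_t\big\>+\cO(\ell^{-1-\mu})\\
&=\ell^{-1}\big\<Gb\psi_t,\big(q\cdot v-\tfrac14\theta\widetilde z\big)Gb\psi_t\big\>+\cO(\ell^{-1-\mu}).
\end{align*}
In the second line we used that $2FG^2F'-bG^2b$, $[v,b]$ and $[G,\widetilde z]$ are $\cO(\ell^{-1})$. By \eqref{pos} with $h=b$, and since $\widetilde z\le2$, the right hand side is at least $-C\ell^{-1-\mu}$. Integrating in time, we get
\begin{equation}\label{escape}
\|GF\psi_t\|^2\ge\|GF(q\cdot x/L)\psi\|^2-CL^{-\mu},\qquad t\ge0 .
\end{equation}

It remains to choose $\psi$. Let $\zeta\in\mathrm{C}_0^\infty(\R;[0,1])$ be supported in $I'$ and equal to $1$ near $E_0$. As $(\xi_0,E_0)$ is in the joint spectrum, there is a unit vector $\phi$ with $G\phi=\zeta(H_0)\phi=\phi$. We take
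\begin{equation*}
\phi^L=e^{-\ii L^2q\cdot P}\phi,\qquad\psi=\zeta(H)\phi^L .
\end{equation*}
As $L\to\infty$, the operators $e^{\ii L^2q\cdot P}He^{-\ii L^2q\cdot P}=H_0+V(x+L^2q)$ converge to $H_0$ on the common core $\cC$, hence in the strong resolvent sense. Thus $\|\psi-\phi^L\|\to0$. Moreover $G\phi^L=\phi^L$, and $F(q\cdot x/L+Lq^2)\to1$ strongly. So the right hand side of \eqref{escape} tends to $1$.

We have $(1-F)^2\le1-F^2$ and $(1-G)^2\le1-G^2$. It follows that $\|\psi_t-GF\psi_t\|\to0$ as $L\to\infty$, uniformly in $t\ge0$. Since $v\psi_t$ and $vGF\psi_t$ are uniformly bounded, \eqref{pos} with $h=F$ shows that, if $L$ is large enough, $\<\psi_t,q\cdot v\,\psi_t\>\ge\theta/2$ for all $t\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
We apply Proposition \ref{pball} to an interval $I$ on which $\chi$ does not vanish. The resulting vector is of the form $\chi(H)u_0$. Since $v\chi(H)$ is bounded, for $u\in\cC$ close enough to $u_0$ the vector $\psi=\chi(H)u$ still satisfies
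\begin{equation}\label{drift}
\<\psi_t,q\cdot v\,\psi_t\>\ge\theta_1>0,\qquad t\ge0 .
\end{equation}
Formula \eqref{B} holds for any $\chi\in\mathrm{C}_0^\infty(\R)$ and shows that $\ba\psi\in\fh\otimes\cH$.

As $\Theta_R$ decreases with $R$, it is enough to consider large $c\ge1$. Let $f$ be given by Lemma \ref{ltest} for the vector $q$, and let $\ell=ct$. Below, $o(1)$ refers to $t\to\infty$ at fixed $c$, and the constants do not depend on $c$. The functions $|f_\ell|$ tend to $0$ weakly in $\fh$, so $\|a(e^{\ii t\omega}f_\ell)\psi\|=o(1)$. Thus \eqref{test} and \eqref{tested} give $\|a(f_\ell)\psi_t\|\lesssim1$, and hence $\|a^*(f_\ell)\psi_t\|\lesssim1$. Since $a^*(f_\ell)\psi_t\in\Ran\Theta_\ell$, we deduce
\begin{equation}\label{detect}
|\<\psi_t,a(f_\ell)\psi_t\>|=|\<a^*(f_\ell)\psi_t,\Theta_\ell\psi_t\>|\lesssim\|\Theta_{ct}\psi_t\| .
\end{equation}

To bound the left hand side from below, let $w(x)=x/\<x\>$. By \eqref{comm}, for $0\le r\le t$,
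\begin{equation*}
\|\min(1,|x|/\ell)\psi_r\|\lesssim\|w(x/\ell)\psi_r\|\le\|w(x/\ell)\psi\|+Cr/\ell\le o(1)+C/c .
\end{equation*}
We take the scalar product of \eqref{tested} with $\psi$, and use \eqref{test}, the last bound and $\|v\psi_r\|\lesssim1$. This gives
\begin{equation*}
\Big|\<\psi_t,a(f_\ell)\psi_t\>+\frac{\ii}{ct}\int_0^t\<\psi_r,q\cdot v\,\psi_r\>\,\d r\Big|\le\frac{C}{c^2}+o(1).
\end{equation*}
By \eqref{drift} and \eqref{detect}, $\liminf_{t\to\infty}\|\Theta_{ct}\psi_t\|\gtrsim\theta_1/c-C/c^2$, which is positive for large $c$.
\end{proof}

\appendix

\section{Annihilation operators}\label{sA}

A vector $\psi\in\cH$ is a sequence $(\psi^{(n)})_{n\ge0}$ of functions of $x$ and of $n$ photon variables $(k_j,\lambda_j)$, symmetric in the latter. For a one-photon operator $b$, the operators $\d\Gamma(b)$ and $\Gamma(b)$ act on $\psi^{(n)}$ as the sum and the product of $b$ applied to each photon, and $N=\d\Gamma(1)$. Scalar products are antilinear in the first argument. We set
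\begin{equation*}
(a_\lambda(k)\psi)^{(n)}=\sqrt{n+1}\,\psi^{(n+1)}(k,\lambda,\cdot),\qquad a(f)\psi=\sum_\lambda\int\overline{f(k,\lambda)}\,a_\lambda(k)\psi\,\d k,
\end{equation*}
and $a^*(f)$ is the adjoint of $a(f)$. By symmetry of $\psi^{(n)}$, for self-adjoint $b\ge0$,
\begin{equation}\label{dG}
\|\d\Gamma(b^2)^{\frac12}\psi\|=\|b\,\ba\psi\| .
\end{equation}
In particular, $\ba\psi$ is square integrable if and only if $\psi\in\D(N^{1/2})$, and $\ba$ is closed on this domain. If $\psi\in\D(H_f^{1/2})$, then $\omega^{1/2}\ba\psi$ is square integrable; identities such as \eqref{duh} and \eqref{B} are understood for almost every $k$. The Cauchy--Schwarz inequality and the commutation relations give
\begin{gather}
\|a(f)\psi\|\le\|\omega^{-\frac12}f\|\,\|H_f^{\frac12}\psi\|,\qquad\|a^*(f)\psi\|^2=\|a(f)\psi\|^2+\|f\|^2\|\psi\|^2,\label{aH}\\
\|a(f)\psi\|\le\|f\|\,\|N_R^{\frac12}\psi\|\qquad\text{if }f=\one_Rf .\label{aloc}
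\end{gather}
The norm $\|N_R^{1/2}\psi\|$ is taken to be $+\infty$ if $\psi\notin\D(N_R^{1/2})$.

We denote by $\cC$ the linear span of the vectors $\varphi\otimes a^*(h_1)\cdots a^*(h_n)\Omega$, where $\Omega$ is the vacuum and $\varphi,h_1,\dots,h_n$ are smooth and compactly supported. It is a core for $p^2+H_f$ and for $N^{1/2}$, and all the norms $\|\cdot\|_s$ are finite on it.

\section{Properties of the Hamiltonian $H$}\label{sB}

We use two known results, which are also stated in this form in \cite[Appendix B]{BoFaSi}. They do not depend on the polarization vectors, since different choices lead to unitarily equivalent Hamiltonians.

\begin{theorem}[Self-adjointness \cite{HaHe,Hi}]\sl\label{tsa}
The operator $H$ is self-adjoint on $\D(p^2+H_f)$.
\end{theorem}

\begin{theorem}[Exponential decay \cite{Gr}]\sl\label{texp}
If $E+\delta^2<\Sigma$, then $e^{\delta|x|}\one_{(-\infty,E]}(H)$ is bounded.
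\end{theorem}

Theorem \ref{tsa} includes the case $V=0$. It implies that $H$ is bounded below, with form domain $\cQ=\D(|p|)\cap\D(H_f^{1/2})$. By \eqref{aH}, each $v_j$ is bounded from $\cQ$ to $\cH$. If $w(x)$ is smooth and bounded together with its derivatives, then $w$ preserves $\D(H)$, and on this domain
\begin{equation}\label{comm}
\ii[H,w]=\nabla w\cdot v-\ii\Delta w .
\end{equation}

\begin{lemma}\sl\label{lloc}
Let $E<\Sigma$ and $\Pi=\one_{(-\infty,E]}(H)$. For every multi-index $\alpha$, the operator $x^\alpha\Pi$ is bounded from $\cH$ to $\cQ$. The operators $x^\alpha v_j\Pi$ and $\Pi x^\alpha e^{-\ii k\cdot x}v_j$ are bounded on $\cH$, locally uniformly in $k$. For $\psi\in\Ran\Pi$,
\begin{equation*}
\partial_t\big(e^{\ii tH}x\psi_t\big)=e^{\ii tH}v\psi_t .
\end{equation*}
\end{lemma}

\begin{proof}
Let $w=x^\alpha\zeta(x/n)$, where $\zeta\in\mathrm{C}_0^\infty(\R^3;\R)$ equals $1$ near $0$. For $\psi\in\Ran\Pi$, \eqref{comm} gives
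\begin{equation*}
\<w\psi,Hw\psi\>=\re\<w^2\psi,H\psi\>+\||\nabla w|\psi\|^2 .
\end{equation*}
By Theorem \ref{texp}, this is $\cO(\|\psi\|^2)$ uniformly in $n$. Letting $n\to\infty$ proves the first claim. The second follows from $[v_j,x^\alpha]=-2\ii\partial_jx^\alpha$, from the boundedness of $e^{\ii k\cdot x}$ on $\cQ$, and by taking the adjoint of $v_je^{\ii k\cdot x}x^\alpha\Pi$. For the last claim, we take $|\alpha|=1$ and let $n\to\infty$ in
\begin{equation*}
e^{\ii tH}w\psi_t-w\psi=\int_0^te^{\ii rH}(\nabla w\cdot v-\ii\Delta w)\psi_r\,\d r .\qedhere
\end{equation*}
\end{proof}

\begin{lemma}[Pull-through formula]\sl\label{lpull}
The identity \eqref{duh} holds for all $\psi\in\D(H)$ and $t\in\R$.
\end{lemma}

\begin{proof}
Let $f\in\fh$ have compact support in $\R^3\setminus\{0\}$. We have $[a(f),H_f]=a(\omega f)$ and $[a(f),A(x)]=\<f,g_x\>$. The vector field $\<f,g_x\>$ is divergence free in $x$, because $k\cdot\ve_\lambda(k)=0$. Hence
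\begin{equation*}
[a(f),H]=a(\omega f)+\<f,g_x\>\cdot v
\end{equation*}
as quadratic forms on $\cC$. By \eqref{aH} and Theorem \ref{tsa}, this extends to $\D(H)$. For $\phi,\psi\in\D(H)$ it follows that
\begin{equation*}
\partial_r\big\<\phi_r,a(e^{\ii(t-r)\omega}f)\psi_r\big\>=-\ii\big\<\phi_r,\<f,e^{-\ii(t-r)\omega}g_x\>\cdot v\,\psi_r\big\>.
\end{equation*}
Integrating from $0$ to $t$, we obtain \eqref{duh} tested against $f\otimes\phi_t$. Since $f$ and $\phi$ are arbitrary, the lemma follows.
\end{proof}

\end{document}
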